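\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Fscr}{\mathcal F}
\newcommand{\Gscr}{\mathcal G}
\newcommand{\Lscr}{\mathcal L}
\newcommand{\Mscr}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Function fields of Sklyanin algebras]{A short proof that quadratic and cubic Sklyanin algebras are birational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Presotto and Van den Bergh that a cubic
and a quadratic Sklyanin algebra with matching geometric data have isomorphic
function fields. Beyond the basic properties of these algebras, it uses only
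sections of line bundles on an elliptic curve. It is valid in every
characteristic and for translations of finite or infinite order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $k$ of arbitrary characteristic.
Sklyanin algebras are the principal examples of three-dimensional
Artin--Schelter regular algebras \cite{AS,ATV1}. They come in two kinds,
according to the number $r$ of generators and the degree $s$ of the relations:
\begin{enumerate}
\item \emph{quadratic} ones, with $(r,s)=(3,2)$, which define non-commutative planes;
\item \emph{cubic} ones, with $(r,s)=(2,3)$, which define non-commutative quadrics.
\end{enumerate}
Both are built from a smooth elliptic curve $Y$, a translation $\sigma$ of $Y$
with $\sigma^{s+1}\neq\id$, and a line bundle $\Lscr$ of degree $r$. Write
$\Gamma$ for global sections on $Y$. The twisted homogeneous coordinate ring
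$B=B(Y,\sigma,\Lscr)$ is given by
\[
B_n=\Gamma(\Lscr\otimes\sigma^*\Lscr\otimes\cdots\otimes(\sigma^{n-1})^*\Lscr),
\qquad ab=a\otimes(\sigma^n)^*b\quad(a\in B_n).
\]
The \emph{Sklyanin algebra} $A=A(Y,\sigma,\Lscr)$ is the tensor algebra of $B_1$
modulo the ideal generated by $\ker(B_1^{\otimes s}\to B_s)$. It is a noetherian
domain, so its non-zero homogeneous elements can be inverted. The fractions of
degree zero form a division algebra $\Frac_0(A)$, the \emph{function field} of
$\Proj A$.

The purpose of this note is to give a short proof of the following theorem. It
was announced in \cite{SV} and proved by Presotto and Van den Bergh in \cite{PV}.

\begin{theorem}\label{main}
Let $A=A(Y,\sigma,\Lscr)$ be a cubic and $A'=A(Y,\psi,\Mscr)$ a quadratic
Sklyanin algebra, and assume $\sigma^4=\psi^3$. Then $\Frac_0(A)\cong\Frac_0(A')$
as $k$-algebras.
\end{theorem}

The proof is modelled on the classical map $\PP^2\dashrightarrow\PP^1\times\PP^1$
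given by the pencils $W(p)$ and $W(q)$ of linear forms vanishing at two points
$p$ and $q$. Let $z$ be the equation of the line $pq$. For any form $f$ of degree
$n$ we have $fz^n\in(W(p)W(q))^n$. So every rational function on $\PP^2$ comes
from $\PP^1\times\PP^1$.

In the non-commutative case the two points are replaced by a sequence of points
$p_i\in Y$. In \S\ref{secconstruction} we show that their pencils in $A'_1$
satisfy the cubic relations of $A$. These relations turn out to be right
multiples of a single quadratic identity $xy'=yx'$, which can be checked on $Y$.
This gives a morphism $\phi:\check A\to\check A'$ between the associated
$\ZZ$-algebras. In \S\ref{secinjective} we prove the analogue of the inclusion
$fz^n\in(W(p)W(q))^n$, and we use it twice. First, it makes the image of $\phi$
too large to be a quotient of $B$, which forces $\phi$ to be injective. Second,
it shows in \S\ref{secfields} that the induced map of function fields is
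surjective.

\begin{remark}
The proof in \cite{PV} goes in the other direction and embeds $\check A'$ in the
second Veronese of $\check A$. The subalgebra is defined by means of the bimodules
of \cite{VdBblow}, and is identified through resolutions, vanishing theorems on
$\Proj A$ and a computation of its Hilbert function. An embedding in our
direction, given by the same linear systems as ours, was constructed with that
method by Presotto \cite{Pr}. Rogalski, Sierra and Stafford \cite{RSS} prove
birationality, in characteristic zero and for translations of infinite order, by
non-commutative intersection theory and blowing down. Rains \cite{Ra} develops a
general birational geometry of non-commutative surfaces. These papers contain
further results, on Cremona transforms, blowups and more general quadrics, which
we do not treat.

The identities between pencils in Lemma \ref{pencils} are those used by Rogalski
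\cite[Lemma 3.1 and \S4]{Ro}; see also \cite{Hi}. The idea of proving
surjectivity with a common right multiplier comes from \cite[\S7]{PV}, where the
multiplier is found by an asymptotic dimension count. Our contribution is the
direct proof of the cubic relations (Lemma \ref{relations}) and the explicit
multiplier (Lemma \ref{multiplier}), whose small degree also yields injectivity.
Together they make bimodules and cohomology on non-commutative surfaces
unnecessary. No result of the papers named in this remark is assumed below.
\end{remark}

\begin{remark}
In the arXiv version of \cite[Theorem 1.1]{PV} the hypothesis is printed as
$\sigma^3=\psi^4$, with the exponents transposed. The statement proved there is
Theorem \ref{main} above; see \cite[Lemma 5.1 and \S7]{PV}. The transposed version
is false. In characteristic zero, with $\sigma$ of order $3$, it would identify
the function fields of the quadratic algebras with $\psi$ of order $2$ and of
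order $4$. These have dimensions $4$ and $16$ over their centres
\cite[Theorem 7.3]{ATV2}.
\end{remark}

\section{Reminder on Sklyanin algebras and their $\ZZ$-algebras}
\label{secreminder}
We use two standard facts about a Sklyanin algebra $A=A(Y,\sigma,\Lscr)$; see
\cite[\S1, Theorems 6.8 and 8.1]{ATV1} and \cite[Theorem 3.9]{ATV2}.
\begin{itemize}
\item[(S1)] $A$ is a noetherian domain. In the quadratic case
$\dim A_n=\binom{n+2}{2}$.
\item[(S2)] The natural map $A\to B$ is surjective, and its kernel is $gA$ for an
element $g\in A_{s+1}$.
\end{itemize}
By Riemann--Roch, a line bundle of degree $d>0$ on $Y$ has a $d$-dimensional space
of sections. In particular $\dim B_n=rn$ for $n\ge1$.

We need $\ZZ$-algebras (see \cite{VdBquad}) only as notation. The $\ZZ$-algebra
$\check A$ consists of the spaces $\check A_{m,n}=A_{n-m}$ for $m\le n$, with the
products $\check A_{l,m}\times\check A_{m,n}\to\check A_{l,n}$ taken from $A$. A
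morphism $\check A\to\check A'$ is a family of linear maps
$\check A_{m,n}\to\check A'_{m,n}$ preserving products and units. Put
\[
\Lscr_i=(\sigma^i)^*\Lscr,\qquad
\Lscr_{m,n}=\Lscr_m\otimes\cdots\otimes\Lscr_{n-1}.
\]
Composing $A_{n-m}\to B_{n-m}$ with $(\sigma^m)^*$ gives \emph{restriction} maps
\[
\check A_{m,n}\to\Gamma(\Lscr_{m,n}),\qquad a\mapsto\bar a,
\]
which turn products in $\check A$ into ordinary products of sections. By (S2) they
are bijective for $n-m\le s$, and in this range we treat them as identifications.
The definition of $A$ then says that $\check A$ is generated by the spaces
$\check A_{i,i+1}=\Gamma(\Lscr_i)$, with defining relations
\[
R_i=\ker\bigl(\Gamma(\Lscr_i)\otimes\cdots\otimes\Gamma(\Lscr_{i+s-1})
\to\Gamma(\Lscr_{i,i+s})\bigr).
\]
The displayed map is surjective by (S2), so in the cubic case $\dim R_i=8-6=2$.

Finally we recall the base point free pencil trick.

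\begin{lemma}\label{trick}
Let $\Fscr\not\cong\Gscr$ be line bundles on $Y$ with $\deg\Gscr\ge\deg\Fscr=2$.
Then $\Gamma(\Fscr)\otimes\Gamma(\Gscr)\to\Gamma(\Fscr\otimes\Gscr)$ is surjective.
\end{lemma}

\begin{proof}
The two-dimensional space $\Gamma(\Fscr)$ generates $\Fscr$, so there is an exact
sequence
\[
0\to\Fscr^{-1}\otimes\Gscr\to\Gamma(\Fscr)\otimes_k\Gscr\to\Fscr\otimes\Gscr\to0.
\]
The first term is a non-trivial line bundle of degree $\ge0$, so its $H^1$ vanishes.
\end{proof}

\section{Construction of the morphism $\phi:\check A\to\check A'$}
\label{secconstruction}
From now on $A$ and $A'$ are as in Theorem \ref{main}. The symbols $B$, $g$ and
$R_i$ refer to the cubic algebra $A$. For $A'$ we write $\Mscr_i=(\psi^i)^*\Mscr$
and $\Mscr_{m,n}=\Mscr_m\otimes\cdots\otimes\Mscr_{n-1}$.

Since $\Mscr_i\otimes\Lscr_i^{-1}$ has degree one, there is a unique point
$p_i\in Y$ with $\Mscr_i(-p_i)\cong\Lscr_i$. We claim that for all $i,j\in\ZZ$
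\begin{equation}\label{key}
\Mscr_i(-p_j)\cong\Lscr_{2i-j}\qquad\text{and}\qquad\Lscr_i\not\cong\Lscr_{i+1}.
\end{equation}
Indeed, as $\sigma$ and $\psi$ are translations, the classes
$\alpha=[\sigma^{-1}q]-[q]$ and $\beta=[\psi^{-1}q]-[q]$ in $\Pic(Y)$ do not depend
on $q\in Y$. Pullback by $\sigma$ adds $d\alpha$ to a class of degree $d$, and
pullback by $\psi$ adds $d\beta$. The hypothesis $\sigma^4=\psi^3\neq\id$ says that
$4\alpha=3\beta\neq0$. Hence
\[
[\Lscr_i]=[\Lscr]+2i\alpha,\qquad
[\Mscr_i]=[\Mscr]+4i\alpha,\qquad
[p_j]=[\Mscr]-[\Lscr]+2j\alpha,
\]
with $2\alpha\neq0$, and \eqref{key} follows.

For $p\in Y$ put
\[
U_i=\check A'_{i,i+1}=\Gamma(\Mscr_i),\qquad
W_i(p)=\Gamma(\Mscr_i(-p))\subset U_i,\qquad
V_i=W_i(p_i).
\]
Each $W_i(p)$ has dimension two. A product of subspaces will mean the linear span
of the products in $\check A'$. Products of two factors can be computed on $Y$,
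because $\check A'_{i,i+2}=\Gamma(\Mscr_{i,i+2})$.

\begin{lemma}\label{pencils}
Let $i,j\in\ZZ$ and $p\in Y$.
\begin{enumerate}
\item $U_i\,W_{i+1}(p)=W_i(p)\,U_{i+1}$.
\item Multiplication is an isomorphism
\[
W_i(p_j)\otimes W_{i+1}(p_{j+1})\to\Gamma(\Mscr_{i,i+2}(-p_j-p_{j+1})).
\]
\item There are bases $x,y$ of $V_i$ and $x',y'$ of $W_{i+1}(p_{i+2})$ with
$xy'=yx'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{trick} both sides equal $\Gamma(\Mscr_{i,i+2}(-p))$.

(2) By \eqref{key} the bundles $\Mscr_i(-p_j)\cong\Lscr_{2i-j}$ and
$\Mscr_{i+1}(-p_{j+1})\cong\Lscr_{2i-j+1}$ are not isomorphic. So the map is
surjective by Lemma \ref{trick}. Both sides have dimension four.

(3) By \eqref{key} there is an isomorphism
$\theta:\Mscr_i(-p_i)\to\Mscr_{i+1}(-p_{i+2})$, both bundles being isomorphic to
$\Lscr_i$. Take any basis $x,y$ of $V_i$ and put $x'=\theta(x)$, $y'=\theta(y)$.
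Then $x\otimes y'=y\otimes x'$ as sections, since $\theta$ is locally
multiplication by a function.
\end{proof}

Fix isomorphisms $\Lscr_i\cong\Mscr_i(-p_i)$. They identify the generating spaces
$\check A_{i,i+1}=\Gamma(\Lscr_i)$ of $\check A$ with the spaces
$V_i\subset\check A'_{i,i+1}$. Their tensor products are injective maps of sheaves
$\iota:\Lscr_{m,n}\to\Mscr_{m,n}$.

\begin{lemma}\label{relations}
The kernel $K_i$ of the multiplication map
$V_i\otimes V_{i+1}\otimes V_{i+2}\to\check A'_{i,i+3}$ is equal to $R_i$.
\end{lemma}

\begin{proof}
An element of $K_i$ has zero image in $\Gamma(\Mscr_{i,i+3})$, hence also in
$\Gamma(\Lscr_{i,i+3})$ since $\iota$ is injective. So $K_i\subset R_i$, and it
suffices to show that $\dim K_i\ge2$.

Take $x,y,x',y'$ as in Lemma \ref{pencils}(3), and let $c\in W_{i+2}(p_{i+1})$. The
products $x'c$ and $y'c$ lie in $\Gamma(\Mscr_{i+1,i+3}(-p_{i+1}-p_{i+2}))$. By
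Lemma \ref{pencils}(2) they are the images of unique tensors
$\xi(c),\eta(c)\in V_{i+1}\otimes V_{i+2}$. The tensor
\[
\rho(c)=x\otimes\eta(c)-y\otimes\xi(c)\in V_i\otimes V_{i+1}\otimes V_{i+2}
\]
multiplies in $\check A'$ to
\[
x(y'c)-y(x'c)=(xy'-yx')c=0.
\]
If $c\neq0$ then $x'c\neq0$, so $\xi(c)\neq0$ and $\rho(c)\neq0$. Thus $\rho$ is an
injective linear map from the two-dimensional space $W_{i+2}(p_{i+1})$ to $K_i$.
\end{proof}

By Lemma \ref{relations} the identifications $\check A_{i,i+1}=V_i$ extend to a
morphism $\phi:\check A\to\check A'$, with
$\phi(\check A_{m,n})=V_m\cdots V_{n-1}$. It satisfies
\begin{equation}\label{compatible}
\overline{\phi(a)}=\iota(\bar a)\qquad(a\in\check A_{m,n}),
\end{equation}
because both sides are linear and multiplicative and agree on generators.

\section{Showing that $\phi$ is injective}
\label{secinjective}
We begin with the substitute for the power $z^n$ from the introduction.

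\begin{lemma}\label{multiplier}
For all $i\in\ZZ$ and $n\ge0$ there is a non-zero $h\in\check A'_{i+n,i+2n}$ such that
\[
\check A'_{i,i+n}\,h\subset\phi(\check A_{i,i+2n}).
\]
\end{lemma}

\begin{proof}
We use induction on $n$, for all $i$ at once. For $n=0$ take $h=1$. Let $n\ge1$ and
put $m=i+n$. The bundle $\Mscr_m(-p_i-p_{i+1})$ has degree one, so it has a
non-zero section $z\in U_m$. By Lemma \ref{pencils}(2),
\[
U_{m-1}z\subset\Gamma(\Mscr_{m-1,m+1}(-p_i-p_{i+1}))=W_{m-1}(p_i)\,W_m(p_{i+1}).
\]
Lemma \ref{pencils}(1) lets us move these two pencils to the left, one after the
other, past $n-1$ factors $U$:
\begin{align*}
\check A'_{i,m}\,z=U_i\cdots U_{m-1}z
&\subset U_i\cdots U_{m-2}\,W_{m-1}(p_i)\,W_m(p_{i+1})\\
&=W_i(p_i)\,W_{i+1}(p_{i+1})\,U_{i+2}\cdots U_m\\
&=V_iV_{i+1}\,\check A'_{i+2,m+1}.
\end{align*}
The induction hypothesis for $(i+2,n-1)$ gives a non-zero
$h'\in\check A'_{m+1,i+2n}$ with
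$\check A'_{i+2,m+1}h'\subset\phi(\check A_{i+2,i+2n})$. Take $h=zh'$, which is
non-zero because $A'$ is a domain.
\end{proof}

Write $\phi_i:A\to A'$ for the graded linear map which is given on
$A_n=\check A_{i,i+n}$ by $\phi$. The multiplicativity of $\phi$ then reads
\begin{equation}\label{twisted}
\phi_i(ac)=\phi_i(a)\,\phi_{i+n}(c)\qquad(a\in A_n,\ c\in A).
\end{equation}

\begin{lemma}\label{injective}
Every $\phi_i$ is injective.
\end{lemma}

\begin{proof}
Suppose first that $\phi_i(g)=0$ for some $i$. Then $\phi_i$ vanishes on $gA$ by
\eqref{twisted}, so it factors through $B$. Right multiplication by the element $h$
of Lemma \ref{multiplier} is injective, so for all $n\ge1$
\[
\binom{n+2}{2}=\dim A'_n\le\dim\phi_i(A_{2n})\le\dim B_{2n}=4n.
\]
This fails for $n=5$. Hence $\phi_i(g)\neq0$ for all $i$.

Now suppose that some $\phi_i$ kills a non-zero homogeneous element $a$, and choose
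the pair $(i,a)$ with $\deg a$ minimal. By \eqref{compatible} the image of $a$ in
$B$ is zero. So $a=gc$ by (S2), with $c\neq0$ homogeneous of smaller degree. Then
$\phi_i(g)\phi_{i+4}(c)=0$. Since $A'$ is a domain, $\phi_{i+4}(c)=0$, contradicting
minimality.
\end{proof}

\section{Non-commutative function fields}
\label{secfields}
It remains to pass to fractions.

\begin{proof}[Proof of Theorem \ref{main}]
Call a non-zero homogeneous $b\in A$ a \emph{denominator} of $u\in\Frac_0(A)$ if
$ub\in A$. Since $A$ is a noetherian domain, any two non-zero homogeneous elements
have a non-zero homogeneous common right multiple. In particular any two elements of
$\Frac_0(A)$ have a common denominator. Define
\[
\Phi:\Frac_0(A)\to\Frac_0(A'),\qquad\Phi(u)=\phi_0(ub)\,\phi_0(b)^{-1},
\]
where $b$ is a denominator of $u$. Here $\phi_0(b)\neq0$ by Lemma \ref{injective}.

If $b\in A_n$ is replaced by $bc$, with $c\neq0$ homogeneous, then by
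\eqref{twisted} both $\phi_0(ub)$ and $\phi_0(b)$ are multiplied on the right by the
non-zero element $\phi_n(c)$. So $\Phi(u)$ does not depend on $b$. Using common
denominators we see that $\Phi$ is $k$-linear, and clearly $\Phi(1)=1$. For non-zero
$u,v\in\Frac_0(A)$ let $b$ be a common denominator of $v$ and $uv$. Then $vb$ is a
denominator of $u$, and
\[
\Phi(u)\Phi(v)=\phi_0(uvb)\,\phi_0(vb)^{-1}\,\phi_0(vb)\,\phi_0(b)^{-1}=\Phi(uv).
\]
Thus $\Phi$ is a homomorphism of division algebras, and is therefore injective.

An arbitrary element of $\Frac_0(A')$ has the form $ef^{-1}$ with $e,f\in A'_n$ and
$f\neq0$. By Lemma \ref{multiplier} with $i=0$ there are $0\neq h\in A'_n$ and
$a,b\in A_{2n}$ such that $eh=\phi_0(a)$ and $fh=\phi_0(b)$. Then $b\neq0$ and
\[
ef^{-1}=(eh)(fh)^{-1}=\Phi(ab^{-1}).
\]
So $\Phi$ is surjective.
\end{proof}

\end{document}
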